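\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}
\newcommand\FK{\operatorname{FK}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\ch{\operatorname{ch}}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\cC{\mathcal C}
\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}
\newcommand\ry[1]{\mathbf{#1}}

\title{The minimal resolution and the Yoneda algebra\\ of the Fomin-Kirillov algebra $\FK(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the modules in the minimal projective resolution of the trivial module over the Fomin-Kirillov algebra $\FK(4)$. Their generating series is given in closed form and is the same over every field. In characteristic zero we also determine the Yoneda algebra of $\FK(4)$. It has $17$ minimal generators, which we give explicitly inside a product of twisted group algebras over fields of rational functions.
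\end{abstract}

\noindent\textbf{Mathematics subject classification 2020:} 16E05, 16S37, 16T05, 14D23

\noindent\textbf{Keywords:} Fomin-Kirillov algebras, minimal resolutions, Yoneda algebras, pencils of conics

\section{Introduction}

The \textbf{Fomin-Kirillov algebra} $\FK(n)$ over a field $\Bbbk$ has generators $x_{ij}=-x_{ji}$, for $1\leqslant i\neq j\leqslant n$, and relations
\[ x_{ij}^2=0,\qquad x_{ij}x_{kl}=x_{kl}x_{ij},\qquad x_{ij}x_{jk}+x_{jk}x_{ki}+x_{ki}x_{ij}=0 \]
for distinct indices (see \cite{FK}). In characteristic zero it is finite dimensional for $n\leqslant5$, and it was recently shown to be infinite dimensional for $n\geqslant6$ (see \cite{A}). The Yoneda algebra of $\FK(3)$ was computed by D.~\c Stefan and C.~Vay in \cite{SV}.

For the $576$-dimensional algebra $\FK(4)$, the closest earlier results are the following. E.~Herscovich and Z.~Li constructed in \cite{HL} a resolving datum on $\FK(4)$, in characteristic different from $2$ and $3$, and deduced from it a projective resolution of the trivial module. Its ranks grow exponentially, and they are only upper bounds for the Betti numbers. K.~Chang identified in \cite{C} the cohomology groups of a twist of $\FK(4)$, in characteristic zero, with the homology groups of certain moduli spaces. Using a zeta function computed by J.~Igusa, he obtained the dimensions of their $S_4$-invariant parts. His method does not give the product.

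Our first main result replaces the modules of the resolution of \cite{HL} by those of the minimal one, with no hypothesis on the field (see Theorem \ref{thm:res}). The Betti numbers are
\[ 1,\ 6,\ 17,\ 30,\ 47,\ 78,\ 122,\ 168,\ 225,\ 306,\ \dots \]
and the $i$-th one is asymptotic to $11i^3/48$. Our second main result describes the whole Yoneda algebra in characteristic zero (see Theorem \ref{thm:yoneda}). It has six minimal generators of bidegree $(1,1)$, eight of bidegree $(4,6)$, and one in each of the bidegrees $(4,8)$, $(6,10)$ and $(6,12)$. The proofs do not use the computer calculations of \cite{HL}. We do not give closed formulas for the differentials, and we do not treat $\FK(5)$.

The moduli spaces we use are those of Chang, which rest on M.~Bhargava's parametrization of quartic rings \cite{B}. The link between configuration spaces and the cohomology of braided algebras comes from \cite{ETW,KS}. We prove directly the version we need, which holds over every field and respects products. Our stratification is modelled on those of \cite{DP,GKM}, and the computation of products through leading terms on the filtration used in \cite{BFN}.

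In Section \ref{sec:conics} we introduce the moduli spaces and compute their integral homology. In Section \ref{sec:res} we compare this homology with the cohomology of $\FK(4)$. Section \ref{sec:yoneda} is devoted to the product.

We write $\Gamma=S_4$, with unit $e$. The letter $\sigma$ denotes a transposition and $v$ a product of two disjoint transpositions. Generating series are written in variables $q,t$, and we set $x=t^2$.

\section{Pencils of conics over the line}
\label{sec:conics}

All spaces in this section are defined over $\CC$, whatever the field $\Bbbk$ is.

\subsection{Basic definitions}

Let $V=\CC^3$ and $U=\CC^3/\CC(1,1,1)$. Let $N$ be the space of quadratic maps $V\to U$, and let $G\subseteq\operatorname{GL}(V)\times\operatorname{GL}(U)$ be the group of pairs with equal determinants. Both have dimension $12$. Let $\phi_0\in N$ be the map that squares each coordinate. The preimages of the lines of $U$ form the pencil of conics through the four \textbf{base points} $p_1,\dots,p_4=(\pm1:\pm1:1)$. Its singular members are three pairs of lines, whose singular points we call the \textbf{nodes}.

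The tetrahedral group $\Gamma$ embeds in $G$ and fixes $\phi_0$. It is the whole stabilizer, since an element of the stabilizer fixing all $p_i$ is a pair of scalars $(c,c^2)$ with $c^3=c^4$. The orbit $G\phi_0$ is therefore open. Its complement is defined by the \textbf{discriminant}, which is the determinant of the action map $\mathfrak g\to N$.

Let $\cC$ be the projective line with an orbifold point of order $12$ at $\infty$. Consider tuples $(\cV,\cU,\phi,\iota)$ of the following kind. First, $\cV$ and $\cU$ are vector bundles on $\cC$ of ranks $3$ and $2$, with an isomorphism of their determinants. Next, $\phi:\cV\to\cU$ is a quadratic map. Finally, the \textbf{marking} $\iota$ identifies the fibre of these data at $\infty$ with $(V,U,\phi_0)$. The zeros of the discriminant of $\phi$ are the \textbf{branch points}. Away from them, a tuple is the same as a $\Gamma$-covering with a chosen point over $\infty$. The action of the isotropy group at $\infty$ defines its \textbf{monodromy} $g\in\Gamma$.

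Let $Q_b$ be the moduli space of tuples with $b$ branch points, counted with multiplicity. Set $Q=\bigsqcup_bQ_b$, and let $\pi:Q_b\to\operatorname{Sym}^b\CC$ be the branch map. The next result is due to Chang \cite{C}, and we recall the argument.

\begin{prop}
The space $Q_b$ is a smooth algebraic space of dimension $b$, and $\pi$ is proper.
\end{prop}
\begin{proof}
Pointed coverings have no automorphisms, so $Q_b$ is an algebraic space. It is of finite type because only finitely many pairs of bundles occur (see Table \ref{table:ch}). Deformations are governed by the two-term complex of bundles induced by $\mathfrak g\to N$. Its differential is injective, with cokernel of length $b$. Hence deformations are unobstructed and the tangent space has dimension $b$.

Consider a family over the generic point of a trait, whose branch divisor extends to a divisor $D$ finite over the trait. After a finite base change, the $\Gamma$-covering and its marking extend uniquely to the complement of $D$, by Abhyankar's lemma and purity. The tuple is then defined outside finitely many points of a regular surface, and extends uniquely by taking reflexive hulls.
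\end{proof}

\subsection{The stratification by type}

Vector bundles on $\cC$ are sums of line bundles $\mathcal O(c)$ with $c\in\frac1{12}\mathbb Z$ (see \cite{MT}). A tuple has \textbf{type} $\lambda=(\lambda_1,\lambda_2,\lambda_3;\lambda'_1,\lambda'_2)$ if $\cV\cong\bigoplus\mathcal O(-\lambda_i)$ and $\cU\cong\bigoplus\mathcal O(-\lambda'_k)$. Here both sequences are nondecreasing and have the same sum. The \textbf{roots} $\alpha$ of $\lambda$ are $\lambda_j-\lambda_i$, for $i<j$, and $\lambda_2'-\lambda_1'$. Its \textbf{weights} are the twelve numbers $w_{ij}^k=\lambda_i+\lambda_j-\lambda'_k$, for $i\leqslant j$. The coefficient $\phi_{ij}^k$ of $\phi$ is a section of $\mathcal O(w_{ij}^k)$, and the number of branch points is the sum of the weights, $b(\lambda)=2\sum_i\lambda_i$. Set
\[ d(\lambda)=\sum_{\alpha}\lfloor\alpha\rfloor-\sum_{w<0}\lfloor-w\rfloor . \]
Write $\lambda\leqslant\nu$ if $b(\lambda)=b(\nu)$, $\lambda_1\geqslant\nu_1$, $\lambda_3\leqslant\nu_3$ and $\lambda_2'\leqslant\nu_2'$. The locus $Q^{\leqslant\lambda}$ of tuples of type at most $\lambda$ is open, and the locus $Q^\lambda$ of tuples of type $\lambda$ is closed in it.

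A \textbf{flag of type $\lambda$} is a pair of increasing filtrations of $V$ and $U$, with jumps at the $\lambda_i$ and the $\lambda'_k$. A complete flag is a triple $(p,L,C)$, where $p$ is a point on a line $L\subseteq\PP(V)$ and $C$ is a conic of the pencil. Let $F_\lambda$ be the variety of pairs formed by an element $g\in\Gamma$ and a $g$-stable flag of type $\lambda$, subject to two conditions. The element $g$ acts by $\exp(2\pi\sqrt{-1}\,c)$ on the graded pieces of index $c$, and $(\phi_0)_{ij}^k=0$ in adapted bases whenever $w_{ij}^k<0$.

\begin{lem}
\label{lem:strata}
The spaces $F_\lambda$ and $Q^\lambda$ are smooth, and $Q^\lambda$ has codimension $d(\lambda)-\dim F_\lambda$ in $Q$. The Harder-Narasimhan filtrations at $\infty$ define a fibration $Q^\lambda\to F_\lambda$ with contractible fibres.
\end{lem}
\begin{proof}
Fix split bundles of type $\lambda$. The possible values of $\phi(\infty)$ form the subspace $N'\subseteq N$ given by the nonnegative integral weights. The variety $J=\{\iota\in G\mid\iota^{-1}\phi_0\in N'\}$ is \'etale over $N'$, and the pairs $(\phi,\iota)$ form an affine bundle over $J$. The automorphism group of the bundles acts freely on this affine bundle, with quotient $Q^\lambda$. Evaluation at $\infty$ maps that group, with unipotent kernel, onto a subgroup $P\subseteq G$ such that $J/P=F_\lambda$.

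It follows that $\dim F_\lambda$ is the number of positive integral roots minus the number of negative integral weights. Moreover, for the associated bundles we have $\dim Q^\lambda=h^0(N)-h^0(\mathfrak g)$ and $b=\chi(N)-\chi(\mathfrak g)$. The codimension is thus
\[ h^1(\mathfrak g)-h^1(N)=\sum_{\alpha>0}(\lceil\alpha\rceil-1)-\sum_{w<0}(\lceil-w\rceil-1)=d(\lambda)-\dim F_\lambda.\qedhere \]
\end{proof}

Assume that $F_\lambda\neq\emptyset$. Then $w_{23}^2\geqslant0$, since the pencil contains no double line. Since its conics meet transversally, we also have $w_{12}^1\geqslant0$, and $w_{11}^1,w_{13}^2$ are not both negative. This leaves nine possible sets of negative weights, which define the \textbf{chambers} of Table \ref{table:ch}. Their closures are spanned by the following \textbf{rays}, each listed with its monomial $q^dt^b$:
\[
\begin{array}{llcll}
\ry a=(0,0,1;0,1),&x,&\quad&\ry t=(0,1,1;1,1),&x^2,\\
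\ry m=(0,1,1;0,2),&x^2,&&\ry r=(2,2,2;3,3),&x^6,\\
\ry x=(1,1,1;1,2),&qx^3,&&\ry h=(0,1,2;1,2),&qx^3,\\
\ry y=(1,1,2;2,2),&q^2x^4,&&\ry w=(1,2,2;2,3),&q^2x^5,\\
\ry s=(2,3,3;4,4),&q^2x^8,&&\ry z=(1,2,3;2,4),&q^3x^6.
\end{array}
\]

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|l|l|l|}
\hline
&negative weights&condition&rays&complete flags\\
\hline
0&none&none&$\ry r,\ry s,\ry x,\ry y$&all\\
1&$w_{11}^2$&$p\in C$&$\ry s,\ry x,\ry y,\ry w$&$\PP^1$-bundle on $\operatorname{Bl}_4\PP^2$\\
2&$w_{11}^2,w_{12}^2$&$L\cap C\supseteq2p$&$\ry x,\ry y,\ry w,\ry z$&$\operatorname{Bl}_7\PP^2$\\
3&those of 2, $w_{22}^2$&$L\subseteq C$&$\ry a,\ry x,\ry y,\ry z$&6 copies of $\PP^1$\\
4&those of 2, $w_{13}^2$&$p$ a node of $C$&$\ry m,\ry x,\ry w,\ry z$&3 copies of $\PP^1$\\
5&those of 3 and 4&3 and 4&$\ry a,\ry m,\ry x,\ry z$&6 points\\
6&$w_{11}^2,w_{11}^1$&$p$ a base point&$\ry t,\ry s,\ry y,\ry w$&4 copies of $\PP^1\times\PP^1$\\
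7&those of 2 and 6&2 and 6&$\ry t,\ry h,\ry y,\ry w,\ry z$&4 copies of $\PP^1$\\
8&those of 3 and 6&3 and 6&$\ry a,\ry h,\ry y,\ry z$&12 points\\
\hline
\end{tabular}
\caption{The chambers. The blow-ups are at the base points, and then also at the nodes.}
\label{table:ch}
\end{table}

To obtain $F_\lambda$ from the last column, one takes the flags fixed by $g$ with the prescribed eigenvalues, and forgets $p$, $L$ or $C$ if $\lambda_1=\lambda_2$, $\lambda_2=\lambda_3$ or $\lambda_1'=\lambda_2'$, respectively. For $g\neq e$ the fixed flags can be read from the following equations of the pencil. The index $c$ of a coordinate indicates the eigenvalue $\exp(2\pi\sqrt{-1}\,c)$.
\[
\begin{array}{llcll}
(12):&e_{1/2}^2+e_0e_0',\ \ e_{1/2}(e_0-e_0'),&&(123):&e_0e_{1/3}+e_{2/3}^2,\ \ e_0e_{2/3}+e_{1/3}^2,\\[2pt]
(12)(34):&e_0^2-e_{1/2}^2,\ \ e_0^2-e_{1/2}'^{\,2},&&(1234):&e_{1/2}^2+e_{1/4}e_{3/4},\ \ e_{1/4}^2+e_{3/4}^2.
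\end{array}
\]
The components obtained for $g\neq e$ are points and copies of $\PP^1$ or $\PP^1\times\PP^1$. Hence every $F_\lambda$ has free integral homology concentrated in even degrees.

\subsection{The homology of the moduli spaces}

Let $P_g$ be the series whose coefficient of $q^jt^b$ is the rank of $H_{2j}$ of the part of $Q_b$ with monodromy $g$. Set
\[ D=\frac1{(1-x)(1-qx^3)(1-q^2x^4)(1-q^3x^6)}\qquad\text{and}\qquad\rho=\frac{1-q^2x^6}{1-x}. \]

\begin{prop}
\label{prop:series}
The integral homology of $Q$ is free and concentrated in even degrees, and
\begin{align*}
P_e/D&=1+5x+7x^2+x^3+q(4x^3+9x^4+4x^5)+q^2(x^5+4x^6+2x^7-2x^8)+3x^3\rho,\\
P_{(12)}/D&=t\big(1+3x+x^2+3q(x^3+x^4)+q^2(x^5+2x^6)+x^2\rho\big),\\
P_{(12)(34)}/D&=x+x^2+q(x^3+3x^4+x^5)+q^2x^6+x^2\rho,\\
P_{(123)}/D&=x+x^2+2qx^4+q^2(x^6+x^7),\\
P_{(1234)}/D&=tx(1+qx^2)(1+qx^3).
\end{align*}
\end{prop}
\begin{proof}
By Lemma \ref{lem:strata} and parity, the Gysin sequences of the stratification break into short exact sequences. This proves the first claim. By Poincar\'e duality on the part $F_{\lambda,g}$ of $F_\lambda$ lying over $g$, it also gives
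\[ P_g=\sum_\lambda q^{d(\lambda)}t^{b(\lambda)}\sum_j\operatorname{rk}H_{2j}(F_{\lambda,g})\,q^{-j}. \]
If $\lambda$ and $\mu$ lie in the same closed chamber and $\mu$ is integral, then $d(\lambda+\mu)=d(\lambda)+d(\mu)$. The rays of each chamber other than 7 form a basis of the lattice spanned by the integral types. In chamber 7 we have $\ry h+\ry w=\ry t+\ry z$, and the span of $\ry h,\ry y,\ry w$ cuts it into two cones of the previous kind. In such a cone, increasing a positive coordinate of $\lambda$ by one multiplies the summand by the monomial of the corresponding ray. It thus suffices to list the types with coordinates in $[0,1]$.

For instance, a $4$-cycle fixes four flags of chamber 2. The corresponding types are $\frac14\ry z$, $\frac14(\ry z+\ry y)$, $\frac34\ry z$ and $\frac34(\ry z+\ry y)$, with summands $t^3$, $t^5$, $qt^9$ and $q^3t^{15}$.

In general, chamber $i$ contributes $N_i/\prod_\mu(1-q^{d(\mu)}t^{b(\mu)})$, where $\mu$ runs over its rays. Set $\theta=1+qx^4$ and $\omega=1-q^3x^8$. The nonzero numerators are the following, where a factor $t$ is omitted for odd $g$.
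\begin{align*}
e:\quad&N_0=\theta(1+x^3)(1+x^4+x^8),\quad N_1=\theta x^5(1+5q+q^2),\\
&N_2=x^6(q+8q^2+q^3),\quad N_3=6x(1+q^2x^6),\quad N_4=3x^2(1+q^2x^6),\\
&N_5=6x^3,\quad N_6=4\theta x^2(1+qx^5),\quad N_7=4\omega x^3(1+q),\quad N_8=12qx^4;\\[3pt]
(12):\quad&N_0=\theta x^3(1+x^3)(1+x^2+x^4),\quad N_1=\theta(x^2+x^4+qx^4+2q^2x^8),\\
&N_2=2qx^4+qx^5+q^2x^5+q^3x^8+q^4x^{10},\quad N_3=1+qx^3+q^2x^5+q^2x^6,\\
&N_4=q^2x^6(1+x),\quad N_5=x(1+x),\quad N_6=2\theta qx^5(1+x),\\
&N_7=2\omega x(1+x),\quad N_8=2qx^3;\\[3pt]
(12)(34):\quad&N_0=\theta x^2(1+x^3)(1+x^2+x^4),\quad N_1=\theta x^7(q+q^2+q^2x^2),\\
&N_2=x^3(1+q)(1+qx^2)+2q^3x^8,\quad N_3=2qx^4(1+qx^2),\\
&N_4=x+2qx^4+2qx^5+q^2x^7,\quad N_5=2x^2;\\[3pt]
(123):\quad&N_0=\theta x^5(1+x)(1+x^2+x^4),\quad N_1=\theta(x^3+x^4+qx^6+q^2x^8),\\
&N_2=x^2+2qx^4+qx^5,\quad N_6=\theta qx^5(1+x),\quad N_7=\omega x(1+x);\\[3pt]
(1234):\quad&N_0=\theta x^4(1+x^3)(1+x+x^2),\quad N_1=\theta(x^3+qx^5+qx^6),\\
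&N_2=x+x^2+qx^4+q^3x^7,\quad N_4=qx^3(1+x).
\end{align*}
For each $g$, the factor $1-q^2x^8$ cancels from the sum over chambers $0,1,6$. The factor $1-q^2x^5$ cancels once chambers $2,4,7$ are added. Adding chambers $3,5,8$ gives the stated expressions.
\end{proof}

\begin{rk}
The series $(1-qx^3)P_e$ agrees with the local factor of the zeta function of subrings of $\mathbb Z^4$ (see \cite{N,L}).
\end{rk}

\section{The minimal resolution for $\FK(4)$}
\label{sec:res}

\subsection{The gluing product}

For an open set $\Omega\subseteq\CC$, let $Q(\Omega)$ be the space of tuples branched inside $\Omega$. If $\Omega$ is convex, homotheties show that $Q(\Omega)\to Q$ is a homotopy equivalence, compatibly with the strata. Transporting the marking along vertical rays trivializes the $\Gamma$-covering below the branch points.

Let $\Omega$ be a vertical strip and $K\subseteq\Omega$ a compact rectangle. Since $\Gamma$ has exponent $12$, a $\Gamma$-covering of $\Omega\setminus K$ extends uniquely to $\cC\setminus K$. By GAGA, $Q(\Omega)$ is therefore the moduli space of holomorphic triples $(\cV,\cU,\phi)$ on $\Omega$ with finitely many branch points and with such a trivialization. For disjoint strips we obtain associative isomorphisms
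\begin{equation}
\label{eq:glue}
Q(\Omega_1)\times\dots\times Q(\Omega_k)\cong Q(\Omega_1\sqcup\dots\sqcup\Omega_k),
\end{equation}
under which monodromies multiply. They make $R=H_\bullet(Q;\Bbbk)$ an algebra. We say that $H_{2j}(Q_b;\Bbbk)$ has \textbf{degree} $q^jt^b$. The monodromy gives a further grading $R=\bigoplus_gR_g$, and $\Gamma$ acts on $R$ by changing the marking. Moving one cluster of branch points past another changes its marking by the monodromy of the latter, so
\begin{equation}
\label{eq:comm}
mm'=g(m')\,m\qquad\text{for }m\in R_g\text{ and }m'\in R.
\end{equation}
In particular, $R_e$ is central, and $(m'-g(m'))R_g=0$ for all $m'\in R_e$.

Let $B$ be the quadratic algebra with a generator $\bar x_\sigma$ for each transposition, and a relation $\sum_{(\sigma,\sigma')\in O}\bar x_\sigma\bar x_{\sigma'}$ for each orbit $O$ of the map $(\sigma,\sigma')\mapsto(\sigma\sigma'\sigma,\sigma)$.

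\begin{prop}
\label{prop:compare}
Over any field there is an isomorphism of $\Gamma$-graded algebras $R\cong\Ext_B(\Bbbk,\Bbbk)$, which identifies $H_{b-i}(Q_b;\Bbbk)$ with $\Ext_B^{i,b}(\Bbbk,\Bbbk)$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:series},
\begin{equation}
\label{eq:bound}
\text{if $H_n(Q_b)\neq0$ and $n>0$, then $b\geqslant6$ and $n\leqslant b/2$.}
\end{equation}
Since $\pi$ is proper, the compact fibre $\pi^{-1}(b\cdot0)$ has the same cohomology as $Q_b$, by homotheties. Its real dimension is thus at most $b-1$, for $b\geqslant1$.

Let $M_0$ be a point. For $b\geqslant1$, let $M_b$ be the space of pairs formed by a number $l>0$ and a point of $Q_b(\{0<\operatorname{Re}<l\})$. Concatenation of strips makes $M=\bigsqcup M_b$ a topological monoid. Its chain algebra $\mathsf C$ is graded by the weight $b$, and has homology $R$. We claim that the homology in weight $b$ of the bar construction $\operatorname{Bar}\mathsf C$ is concentrated in degree $b$. It vanishes in larger degrees, since a letter of weight $b'$ contributes at most $b'$ to the degree, by \eqref{eq:bound}.

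For the other inequality, order the branch points by their real parts. For $1\leqslant j<b$, let $O_j\subseteq Q_b$ be the open set where the $j$-th and $(j+1)$-th real parts differ. A set $I$ of such indices corresponds to a composition $(b_1,\dots,b_k)$ of $b$. The concatenation map $\prod M_{b_i}\to\bigcap_{j\in I}O_j$ is a homotopy equivalence. Indeed, by \eqref{eq:glue}, both sides are the product of a convex set and the spaces $Q_{b_i}$ modulo real translations. These maps take multiplication of adjacent factors to inclusions of open sets. By Mayer-Vietoris and Poincar\'e duality,
\[ H_n(\operatorname{Bar}\mathsf C)_b\cong H_{n-1}(Q_b,Q_b\setminus\Sigma)\cong H_c^{2b-n+1}(\Sigma), \]
where $\Sigma$ is the closed set of tuples branched on a single vertical line. The divisors on such lines with $k$ distinct points form a family of real dimension $k+1$. The fibre of $\pi$ over one of them is a product of $k$ fibres $\pi^{-1}(b_i\cdot0)$, so it has real dimension at most $b-k$. Hence $\dim\Sigma\leqslant b+1$, and the displayed group vanishes for $n<b$. This proves the claim.

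Canonical truncation with respect to degree minus weight now connects $\operatorname{Bar}\mathsf C$ to its homology by quasi-isomorphisms of coalgebras. Let $B'$ be the algebra dual to this homology. The cobar construction preserves quasi-isomorphisms of connected weight graded coalgebras, and the cobar construction of $\operatorname{Bar}\mathsf C$ is quasi-isomorphic to $\mathsf C$ (see \cite{LV}, Chapter 2). Hence $R\cong\Ext_{B'}(\Bbbk,\Bbbk)$, with the stated degrees. As $R$ is even, the regrading changes the product at most by the sign $(-1)^{bb'}$, which is removed by rescaling weight $b$ by $(-1)^{b(b-1)/2}$.

By \eqref{eq:bound}, $\Ext^{i,b}_{B'}(\Bbbk,\Bbbk)=0$ for $i\leqslant2$ and $b\neq i$. So $B'$ is quadratic, and the inclusion of its relations is dual to the product $H_0(Q_1)^{\otimes2}\to H_0(Q_2)$ (see \cite{PP}, Chapter 1). By Proposition \ref{prop:series}, $Q_1$ has one component for each transposition. The tuples with a double branch point have complex codimension at least one in $Q_2$. Their complement is the covering of the space of pairs of distinct points whose monodromy is $(\sigma,\sigma')\mapsto(\sigma\sigma'\sigma,\sigma)$. The components of $Q_2$ are therefore the orbits of this map, and $B'=B$.
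\end{proof}

\subsection{The first main result}

We recall how $\FK(4)$ is obtained from $B$ (see \cite{V}). Take anticommuting elements $c_1,\dots,c_4$ of square $1$ in a real Clifford algebra. The elements $\gamma_{ij}=(c_i-c_j)/\sqrt2$ generate a double cover of $\Gamma$, which defines a $2$-cocycle $\chi:\Gamma^2\to\{\pm1\}$. For a $\Gamma$-graded algebra $\Lambda$, let $\Lambda^\chi$ be obtained by multiplying the product $\Lambda_g\otimes\Lambda_{g'}\to\Lambda_{gg'}$ by $\chi(g,g')$. The identities $\gamma_{ji}=-\gamma_{ij}$, $\gamma_{ij}\gamma_{kl}=-\gamma_{kl}\gamma_{ij}$ and $\gamma_{ij}\gamma_{jk}=\gamma_{jk}\gamma_{ki}$ give $\FK(4)\cong B^\chi$. Twisting commutes with the cobar construction, so over any field
\begin{equation}
\label{eq:twist}
\Ext_{\FK(4)}(\Bbbk,\Bbbk)\cong R^\chi .
\end{equation}

\begin{thm}
\label{thm:res}
Let $\Bbbk$ be any field and $A=\FK(4)$. The $i$-th module of the minimal graded projective resolution of the trivial $A$-module is
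\[ \bigoplus_bH^{b-i}(Q_b;\Bbbk)\otimes A(-b)=\bigoplus_bA(-b)^{\beta_{i,b}}. \]
We have $\beta_{i,b}=0$ unless $b-i$ is even and $i\leqslant b\leqslant2i$, and
\begin{equation}
\label{eq:main}
\sum_{i,b}\beta_{i,b}\,q^{(b-i)/2}t^b=\frac{f(t)+qt^6(1-t^2)(7+10t+7t^2)-q^2t^{16}f(t^{-1})}{(1-t)^2(1-qt^6)(1-q^2t^8)(1-q^3t^{12})},
\end{equation}
where $f(t)=1+4t+6t^2+2t^3-5t^4-4t^5-t^6$. In particular, the ranks $\beta_i=\sum_b\beta_{i,b}$ satisfy
\[ \sum_i\beta_it^i=\frac{(1+t)(1+4t+7t^2+6t^3+9t^4+12t^5+9t^6+6t^7+7t^8+4t^9+t^{10})}{(1-t)(1-t^4)^2(1-t^6)}, \]
and $\beta_i\sim11i^3/48$.
\end{thm}
\begin{proof}
By \eqref{eq:twist}, the left side of \eqref{eq:main} is $P_e+6P_{(12)}+3P_{(12)(34)}+8P_{(123)}+6P_{(1234)}$. Apply Proposition \ref{prop:series}, and set $q=t^{-2}$ for the last formula.
\end{proof}

\begin{rk}
At $q=0$, \eqref{eq:main} is the Hilbert series of $A^!$ given in \cite{HL}. At $q=1$ it is the inverse of the Hilbert series of $A$ evaluated at $-t$, as it must be.

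The resolution of \cite{HL} has rank $80$ in degree $5$, whereas $\beta_5=78$. In fact, no resolving datum on $\FK(4)$ yields the minimal resolution. The fourth homology of the Koszul complex starts in internal degree $8$ by \cite{HL}, so every such datum has an arrow of bidegree $(5,8)$ starting at $\Bbbk$, whereas $\beta_{5,8}=0$.
\end{rk}

\section{The Yoneda algebra of $\FK(4)$}
\label{sec:yoneda}

In this section $\Bbbk$ has characteristic zero. We first state the result, and prove it in Subsection \ref{sub:proof} after several lemmas.

\subsection{The second main result}

Let $H$ run over the $17$ subgroups of $\Gamma$ conjugate to one of the five listed below. To each we attach a field $K_H$ of rational functions in four variables over $\Bbbk$. We define elements
\begin{equation}
\label{eq:gens}
y_\sigma\ \text{(six of them)},\quad X,\quad h_1,\dots,h_4,\quad k_v\ \text{(three of them)},\quad Y,\quad W,\quad Z
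\end{equation}
of the product of group algebras $\prod_HK_H[H]$ by giving their components. The components of $y_\sigma$ and $k_v$ are zero if $\sigma\notin H$ and $v\notin H$, respectively. An element that appears in the list of variables has that variable as its component. We write $a=u^2$ and $a'=u'^2$.
\begin{enumerate}
\item[(H1)] $H=\Gamma$, with variables $u,X,h,Y$. Here $y_\sigma=u\sigma$, $h_i=h$, $k_v=(h+X)v$ and
\[ W=(h^2-X^2)/a-aY,\qquad Z=\big((h+X)W+2aY(h+2X)\big)/a^2. \]
\item[(H2)] $H$ is the stabilizer of $4$, with variables $u,X,h,Y$. Here $y_\sigma=u\sigma$, $h_1=h_2=h_3=-X$, $h_4=h$ and
\[ W=-X(h+X)/a-aY,\qquad Z=\big((h+X)W+4aXY\big)/a^2. \]
\item[(H3)] $H$ is the centralizer of $v=(12)(34)$, with variables $u,X,\kappa,Z$. Here $y_\sigma=u\sigma$, $h_i=X$, $k_v=2Xv$, $k_{v'}=\kappa v'$ for $v'\neq v$, $Y=(4X^2-\kappa^2)/a^2$ and $W=-aY$.
\item[(H4)] $H=\langle(12),(34)\rangle$, with variables $u,u',X,Z$. Put $s=X(a+a')/(aa')$. Here $y_{12}=u\,(12)$, $y_{34}=u'\,(34)$, $h_1=h_2=Xa'/a$, $h_3=h_4=Xa/a'$, $k_v=suu'v$, $Y=s^2$ and $W=-2sX$.
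\item[(H5)] $H=\langle(12)\rangle$, with variables $u,h_3,h_4,Z$. Here $y_{12}=u\,(12)$, $X=h_1=h_2=W=0$ and $Y=h_3h_4/a^2$.
\end{enumerate}
The components at the conjugate subgroups are obtained by permuting the indices. Let $E$ be the $\Bbbk$-subalgebra generated by the elements \eqref{eq:gens}. It is graded by $\Gamma$.

\begin{thm}
\label{thm:yoneda}
There are isomorphisms of algebras $R\cong E$ and $\Ext_{\FK(4)}(\Bbbk,\Bbbk)\cong E^\chi$. The $17$ elements \eqref{eq:gens} form a minimal set of generators of the Yoneda algebra. Their bidegrees are $(1,1)$ for $y_\sigma$, $(4,6)$ for $X,h_i,k_v$, $(4,8)$ for $Y$, $(6,10)$ for $W$ and $(6,12)$ for $Z$.
\end{thm}

\subsection{Leading terms and derivations}

By the proof of Proposition \ref{prop:series}, $R_{\leqslant\lambda}=H_\bullet(Q^{\leqslant\lambda};\Bbbk)$ is a subspace of $R$. The Gysin map $R_{\leqslant\lambda}\to H_\bullet(F_\lambda;\Bbbk)$ is surjective, with kernel $\sum_{\nu<\lambda}R_{\leqslant\nu}$. We call the image of an element its \textbf{leading term} of type $\lambda$. Elements whose leading terms are linearly independent in $\bigoplus_\lambda H_\bullet(F_\lambda;\Bbbk)$ are linearly independent.

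Let $\mu$ be an integral type. Consider the variety of pairs of lattices $\Lambda\subseteq V[[z]]$ and $\Lambda'\subseteq U[[z]]$ with elementary divisors $\mu$ and $\phi_0(\Lambda)\subseteq\Lambda'$. Since $G\to G\phi_0$ is \'etale, the last condition is transversal, so this variety is smooth of dimension $d(\mu)$. Rescaling $z$ retracts it onto $F_\mu$. For a component $\Phi$ of $F_\mu$, let $S_\Phi$ be the closure of the corresponding component in the space of pairs of lattices. Modifying the constant tuple at $z=0$ gives a map $S_\Phi\to Q$. Let $z_\Phi\in R_e$ be the image of the fundamental class. If $\dim\Phi=d(\mu)$, it is just the class of $\Phi$ in the open stratum $Q^\mu$.

\begin{lem}
\label{lem:lead}
We have $z_\Phi R_{\leqslant\lambda}\subseteq R_{\leqslant\lambda+\mu}$ for every type $\lambda$. Assume moreover that $\lambda$ and $\mu$ lie in the same closed chamber, or that $(\lambda,\mu)=(\ry m,\ry y)$. Let $F'\subseteq F_{\lambda+\mu}$ be the set of points inducing a point of $F_\lambda$ and a flag in $\Phi$. Then the leading term of $z_\Phi m$ is obtained from that of $m\in R_{\leqslant\lambda}$ by pulling back to $F'$, multiplying by a positive integer on each component, and pushing forward to $F_{\lambda+\mu}$.
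\end{lem}
\begin{proof}
Let $\Omega$ be a strip not containing $0$. The gluing map $S_\Phi\times Q^{\leqslant\lambda}(\Omega)\to Q$ modifies the bundles at $0$. A subbundle of $\cV$ of rank $j$ has degree at most $-(\lambda_1+\dots+\lambda_j)$, and the modification lowers this degree by at least $\mu_1+\dots+\mu_j$. The same holds for $\cU$, which proves the first claim.

The modified tuple has type $\lambda+\mu$ exactly when both bounds are attained at every break of $\lambda+\mu$. This means that the original tuple has type $\lambda$ and that $\Lambda=\sum_jz^{\mu_j}\cV_j$, where $\cV_\bullet$ refines the Harder-Narasimhan filtration by constant subspaces of its graded pieces, and likewise for $\Lambda'$. Such a refinement is determined by its fibre at $\infty$.

Under our assumptions, a weight that is negative on $\mu$ is nonpositive on $\lambda$, so the corresponding coefficient of $\phi$ is constant. Hence $\phi(\Lambda)\subseteq\Lambda'$ if and only if the flag at $\infty$ induces a point of $F_\mu$. The flags along a vertical ray from $\infty$ to $0$ then stay in one component of $F_\mu$. The preimage of $Q^{\lambda+\mu}$ is therefore $Q^\lambda(\Omega)\times_{F_\lambda}F'$. It lies in the smooth locus of the source, and has codimension $d(\lambda)+d(\mu)-\dim F'$.

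This equals the codimension of $Q^{\lambda+\mu}$. Indeed, in the first case $d$ is additive and $F'$ is a union of components of $F_{\lambda+\mu}$. In the second case $\lambda+\mu=\ry z$, $F'$ consists of the exceptional curves over the three nodes, and both codimensions are $1$. So the Thom class of $Q^{\lambda+\mu}$ pulls back to a positive combination of the Thom classes of the components of its preimage. The projection formula finishes the proof.
\end{proof}

Let $y_\sigma$ be the classes of the components of $Q_1$, and $a_\sigma=y_\sigma^2$. By Proposition \ref{prop:compare}, $H_0(Q)$ is the quadratic dual of $B$. It has relations $y_\sigma y_{\sigma'}=y_{\sigma\sigma'\sigma}y_\sigma$, and its monomials are the classes of the components of $Q$. A monomial in the $a_\sigma$ defines a multigraph on $\{1,2,3,4\}$. Two such monomials are equal exactly when their multigraphs have the same connected components, with the same numbers of edges. Comparison with $P_e$ shows that they span $H_0(Q)\cap R_e$. Put $T_i=a_{jk}a_{jl}$, where $\{i,j,k,l\}=\{1,2,3,4\}$, and $\tau=a_{12}^2a_{13}a_{14}$.

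Comparing $\Gamma$-orbits, we see that the classes $z_\Phi$ of types $\ry a$, $\ry t$ and $\ry m$ are the $a_\sigma$, the $T_i$ and the conjugates of $a_{12}a_{34}$, respectively, and that $\tau\in R_{\leqslant\ry y}$. Let $X,Y,W,Z\in R_e$ be the classes $z_\Phi$ of types $\ry x,\ry y,\ry w,\ry z$. They are $\Gamma$-invariant. Let $h_i$ be the class $z_\Phi$ of type $\ry h$ with $p=p_i$. Since $h_1a_{12}=h_2a_{12}$ by \eqref{eq:comm}, Lemma \ref{lem:lead} shows that the line $L$ attached to $a_{12}$ is $p_3p_4$, and not $p_1p_2$.

Finally, the stratum of type $\frac12\ry z$ is open, and $F_{\ry z/2}$ has one component $\PP^1$ for each $v$. On it, $p$ runs over the line fixed pointwise by $v$, $L$ joins $p$ to the isolated fixed point, and $C$ passes through $p$. Let $k_v\in R_v$ be the class of this curve.

Using the universal bundles on $Q\times\cC$, define the cohomology classes
\[ c_\eta=-\int_\cC\ch_2\cV,\qquad c_\xi=-\int_\cC\ch_2\cU,\qquad c_\zeta=-\int_\cC\ch_3\cV \]
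on $Q$. As $B\Gamma$ is rationally acyclic, these Chern characters lift canonically to classes supported at the branch points. The three classes are therefore additive under gluing. Cap product with $c_\eta$ and $c_\xi$ thus gives $\Gamma$-equivariant derivations $\partial_\eta$ and $\partial_\xi$ of $R$, which vanish on $H_0(Q)$. Evaluation of $\exp(\eta c_\eta+\xi c_\xi+\zeta c_\zeta)$ gives a morphism of algebras $\epsilon:R\to\Bbbk[\eta,\xi,\zeta]$, which takes these derivations to the partial derivatives.

Let $[p],[L],[C]$ be the hyperplane classes. The Harder-Narasimhan filtrations show that on $Q^\lambda$
\begin{gather*}
c_\eta=(\lambda_2-\lambda_1)[p]+(\lambda_3-\lambda_2)[L],\qquad c_\xi=(\lambda_2'-\lambda_1')[C],\\
2c_\zeta=(\lambda_3-\lambda_2)[L]^2-(\lambda_2-\lambda_1)[p]^2 .
\end{gather*}
The degrees of $([p],[L],[C])$ are $(0,1,1)$ on $h_i$ and $(1,1,2)$ on $k_v$. On $F_{\ry w}=\operatorname{Bl}_4\PP^2$ we have $[p][C]=2$ and $[C]^2=0$. Setting $\ell=\partial_\eta Y$, we obtain
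\begin{gather*}
\epsilon(y_\sigma)=1,\qquad\epsilon(X)=\xi,\qquad\epsilon(h_i)=\eta+\xi,\qquad\epsilon(k_v)=\eta+2\xi,\qquad\epsilon(\ell)=\eta,\\
\epsilon(Y)=(\eta^2+\zeta)/2,\qquad\epsilon(W)=(\eta^2+4\eta\xi-\zeta)/2 .
\end{gather*}

Let $g$ be a $4$-cycle with $g^2=(12)(34)$. Choose $m_0\in R_g$ whose leading term is a point, with type in chamber 4.

\begin{lem}
\label{lem:free}
In each of the following lines, the products of $m_n$ with the monomials in the four elements on the right are linearly independent.
\[
\begin{array}{ll}
m_1=\tau,&a_{12},\ X,\ h_1,\ Y;\\
m_2=T_4^2-\tau,&T_4,\ h_4,\ Y,\ W;\\
m_3=m_0(a_{12}^2a_{34}^2-\tau),&a_{12}a_{34},\ X,\ W,\ Z;\\
m_4=a_{12}a_{34}(a_{12}-a_{34}),&a_{12},\ a_{12}a_{34},\ X,\ Z;\\
m_5=a_{12}(a_{12}-a_{13})(a_{12}-a_{14})(h_4-h_3),\quad&a_{12},\ h_4,\ Y,\ Z.
\end{array}
\]
\end{lem}
\begin{proof}
For the first line, apply $\epsilon$ in each degree. In the other lines the four elements belong to linearly independent rays of chambers $7,4,5,8$, respectively. The leading terms of $m_2$, $m_3$ and $m_5$ are those of $T_4^2$, $m_0a_{12}^2a_{34}^2$ and $a_{12}^3(h_4-h_3)$. So, for $n\geqslant2$, the leading term of $m_n$ is a combination of one or two points of a finite set $F_\lambda$, with $\lambda$ in the same closed chamber. One of these points is induced by a complete flag of the chamber that also induces flags in the four components $\Phi$. By Lemma \ref{lem:lead}, the products have nonzero leading terms of pairwise distinct types.
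\end{proof}

\subsection{The relations}

We use two kinds of localizations of $R$. Let $\Delta_i=R[(T_i^2-\tau)^{-1}]$. By \eqref{eq:comm}, in $\Delta_4$ the elements $a_{12},a_{13},a_{23}$ equal a common unit $a$, and $y_{j4}=k_v=0$. The curve $h_4$ lies in the component $a_{12}T_4$ of $Q_6$, and $X$ lies in the $\Gamma$-invariant component. Hence in $\Delta_4$ both derivations send $h_4$ to $a^3$ and kill $X,h_1,h_2,h_3$.

For $v=(12)(34)$, let $\Pi_v=R[m_4^{-1}]$. In it we write $a=a_{12}$ and $a'=a_{34}$. The other $a_\sigma$ vanish, and so do the $k_{v'}$ with $v'\neq v$. The elements $a,a',X$ are algebraically independent there, by Lemma \ref{lem:free}. The two conjugate localizations are defined in the same way.

\begin{lem}
\label{lem:rel}
After rescaling $Z$, the following identities and their conjugates hold in $R$, where $v=(12)(34)$:
\begin{align}
k_vy_{34}&=(h_1+X)y_{12},\label{r1}\\
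\ell&=h_1a_{12}-Xa_{34},\label{r2}\\
0&=W(a_{12}-a_{13})+X(h_3-h_2)+Y(a_{12}a_{34}-a_{13}a_{24}+T_3-T_2),\label{r3}\\
0&=h_1h_2-X^2-Wa_{34}-Ya_{34}^2,\label{r4}\\
0&=k_v^2-(h_1+X)(h_3+X)+Y(a_{24}-a_{14})(a_{24}-a_{23}),\label{r5}\\
ZT_1&=(h_1+X)W+2XY(a_{23}+a_{24}+a_{34})+2Y\ell.\label{r6}
\end{align}
\end{lem}
\begin{proof}
All dimensions below are read from Proposition \ref{prop:series}.

\smallskip\noindent\emph{Step 1: identities \eqref{r1} and \eqref{r2}.}
The space $R_{(12)}$ has dimension $4$ in degree $qt^7$. The elements $Xy_{12}$, $h_1y_{12}$, $h_3y_{12}$, $h_4y_{12}$ are separated by $\epsilon$ together with $\partial_\xi$ evaluated in $\Delta_3$ and $\Delta_4$. These maps are thus jointly injective in this degree, and they agree on both sides of \eqref{r1}.

The space $R_e$ has dimension $19$ in degree $qx^4$. By Lemma \ref{lem:lead}, a basis is given by $\ell$, the six $Xa_\sigma$, and the twelve $h_ia_{jk}$ with $i\neq j,k$. Their types are $\ry y$, $\ry x+\ry a$ and $\ry h+\ry a$. The glued curve representing $h_1a_{12}$ misses $Q^{\ry h+\ry a}$, since $p_1\notin p_3p_4$. If a point of this curve has type $\ry x+\ry a$, the degree bound for $\cU$ in the proof of Lemma \ref{lem:lead} is attained, so its conic $C$ is that of $a_{12}$. Hence $h_1a_{12}=\alpha Xa_{12}+\beta Xa_{34}+\gamma\ell$. Applying $\epsilon$ gives $\gamma=1$ and $\alpha+\beta=1$. By \eqref{r1}, $(h_1+X)a_{12}=k_vy_{12}y_{34}$ is fixed by $(13)(24)$, so $\alpha+1=\beta$. This proves \eqref{r2}.

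\smallskip\noindent\emph{Step 2: values in the localizations.}
By \eqref{r2} and its conjugates,
\begin{align*}
&h_1=h_2=h_3=-X,\quad\ell=-aX&&\text{in }\Delta_4,\\
&h_1=h_2=Xa'/a,\quad h_3=h_4=Xa/a',\quad\ell=0&&\text{in }\Pi_v.
\end{align*}
For $n\geqslant1$, the leading term of $Y^2m_2^n$ is a positive multiple of a curve on which $c_\eta$ is nonzero. So $\partial_\eta(Y^2)=-2aXY$ is nonzero in $\Delta_4$. In particular $X\neq0$ there, and applying $\partial_\xi$ shows that $X$ and $h_4$ are linearly independent there.

The integral types at most $\ry y+\ry a$ are $\ry w=\ry x+\ry t$ and $\ry y+\ry a$, and the stratum of the latter has codimension $2$. Hence $\partial_\eta W$, $\partial_\xi W$, $\ell\sum a_\sigma$ and $X\sum T_i$ all lie in the two-dimensional space $H_2(Q^{\ry w})^\Gamma$. The last two have images $6\eta$ and $4\xi$ under $\epsilon$. It follows that $\partial_\xi W=\frac13\ell\sum a_\sigma$ and $\partial_\eta W=\frac16\ell\sum a_\sigma+\frac12X\sum T_i$. In each $\Delta_i$ we therefore have
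\[ \partial_\xi Y=0,\qquad\partial_\eta Y=-aX,\qquad\partial_\xi W=-a^2X,\qquad\partial_\eta W=0. \]

\smallskip\noindent\emph{Step 3: a basis in degree $q^2x^6$.}
Call an element of $R_e$ of this degree \emph{null} if it is killed by $\epsilon$ and both its derivatives vanish in every $\Delta_i$. Consider
\[ \delta=\alpha X^2+\sum_i\beta_iXh_i+\sum_i\gamma_ih_i^2+\gamma W\sum_\sigma a_\sigma+Y\psi, \]
where $\psi$ is a combination of the $13$ quadratic monomials in the $a_\sigma$. Suppose that $\delta$ is null. Then $\partial_\xi$ gives $\gamma_i=0$ and $\beta_i=3\gamma$. Next, $\epsilon$ gives $\gamma=\alpha=\epsilon(\psi)=0$. Finally, $\partial_\eta$ shows that $\psi$ vanishes in every $\Delta_i$. Moreover, the $13$ products of $Y$ with quadratic monomials have independent leading terms, by Lemma \ref{lem:lead}. So the $23$ elements occurring in $\delta$ are independent. They form a basis, because $R_e$ has dimension $23$ in this degree. In conclusion, every null element has the form $Y\psi$, where $\epsilon(\psi)=0$ and $\psi$ vanishes in every $\Delta_i$.

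\smallskip\noindent\emph{Step 4: identities \eqref{r3}, \eqref{r4} and \eqref{r5}.}
By Step 2, the right sides of these three identities are null. That of \eqref{r3} lies in $R_{\leqslant\ry z}$, and $\ry z<\ry y+2\ry a$. Its form $\psi$ thus involves no $a_\sigma^2$, and hence no $T_i$. It changes sign under $(23)$, so $\psi=c(a_{12}a_{34}-a_{13}a_{24})$ for some $c\in\Bbbk$. In $\Pi_v$ we obtain
\[ Wa+X^2(a^2-a'^2)/(aa')+(1-c)Yaa'=0, \]
as well as the identity with $a$ and $a'$ exchanged. Solving them gives
\[ W=-2X^2(a+a')/(aa')\qquad\text{and}\qquad(1-c)Y=X^2(a+a')^2/(aa')^2 . \]
In particular $c\neq1$. The right side of \eqref{r4} now equals $-cYa'^2$ in $\Pi_v$, and it vanishes in the two conjugate localizations. Its form $\psi$ is therefore $-c(a_{34}^2-T_1-T_2)$, and $\epsilon(\psi)=0$ forces $c=0$. This proves \eqref{r3} and \eqref{r4}. By these values and \eqref{r1}, the right side of \eqref{r5} vanishes in $\Pi_v$ and its conjugates. Its form $\psi$ is then zero.

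\smallskip\noindent\emph{Step 5: identity \eqref{r6}.}
The leading terms of $ZT_1$ and $h_1W$ are positive multiples of the same curve, of type $\ry z+\ry t=(1,3,4;3,5)$. Rescale $Z$ so that they agree. The smaller integral types with $d\geqslant3$ are $\ry x+\ry w$, $\ry x+\ry y+\ry a$ and $2\ry y$. By Lemma \ref{lem:lead},
\[ ZT_1=h_1W+\alpha XW+XY\varphi+\beta Y\ell \]
for scalars $\alpha,\beta$ and a linear form $\varphi$ in the $a_\sigma$. In $\Pi_v$ this reads $(a+a')\varphi=2a'(a'+\alpha a)$. Together with the conjugate equations, it gives $\alpha=1$ and $\varphi=2(a_{23}+a_{24}+a_{34})$. In $\Delta_4$ it then reads $(2-\beta)aXY=0$, so $\beta=2$.
\end{proof}

\begin{lem}
\label{lem:onto}
Let $R'\subseteq R$ be the subalgebra generated by the classes named in \eqref{eq:gens}. There is a morphism of algebras $R'\to E$ sending each of them to the element of the same name.
\end{lem}
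\begin{proof}
By symmetry it suffices to construct the components (H1)--(H5). Let $S\subseteq R_e$ be generated by the elements $a_\sigma,X,h_i,Y,W,Z$. In case (H$n$), let $S_H$ be obtained from $S$ by inverting $a_\sigma$ for $\sigma\in H$ and setting $a_\sigma=0$ for $\sigma\notin H$. If $n\neq4$, we also identify all the $a_\sigma$ with $\sigma\in H$.

By Lemma \ref{lem:rel} and the formulas in $\Pi_v$, the listed expressions for $X,h_i,Y,W,Z$ hold in $S_H$. Here we also invert $a-a'$ in case (H4), and $\kappa^2$ stands for $4X^2-a^2Y$ in case (H3). So $S_H$ is a quotient of a localized polynomial ring in four variables. The linear relations imposed on the $a_\sigma$ annihilate $m_n$, and Lemma \ref{lem:free} provides four algebraically independent elements of $S_H$. The quotient map is therefore an isomorphism, and $S_H$ embeds in $K_H$. The same lemma shows that $S_H$ acts faithfully on the localization of $R'm_n$. Hence the $\Gamma$-graded algebra $R'\otimes_SK_H$ is nonzero.

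The subgroup of $\Gamma$ fixing the map $S\to K_H$ is $H$. By \eqref{eq:comm}, the $y_\sigma$ and $k_v$ with degree outside $H$ vanish in $R'\otimes_SK_H$. Consider the elements $y_\sigma/u$ for $\sigma\in H$, with $y_{34}/u'$ in place of $y_{34}/u$ in case (H4), and add $k_{(13)(24)}/\kappa$ in case (H3). By \eqref{r5} and \eqref{e:=comm} they are involutions satisfying the defining relations of $H$. By \eqref{r1} and \eqref{eq:comm}, the remaining $k_v$ are expressed through them as listed. So $R'\otimes_SK_H$ is a nonzero graded quotient of $K_H[H]$, and is thus equal to it.
\end{proof}

\subsection{Proof of Theorem \ref{thm:yoneda}}
\label{sub:proof}

By Lemma \ref{lem:onto}, $E$ is a quotient of a subalgebra of $R$. To prove that $R=R'\cong E$, it suffices to show that the Hilbert series of $E_g$ is at least $P_g$, coefficient by coefficient. We order the subgroups $H$ containing $g$. For each of them we give elements of $E_g$ whose components at all earlier subgroups vanish, and we bound the $S$-module generated by their components at $H$. The sum of these bounds is a lower bound for $E_g$. All series below are divided by $D$. We use the following facts.
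\begin{itemize}
\item In (H1), $Z$ is cubic in $h$. So three elements of degrees $0,1,2$ in $h$ are independent over $\Bbbk[a,X,Y,Z]$, and they contribute the sum of their monomials $q^jt^b$. The same holds in (H2), with the roles of $h$ and $X$ exchanged.
\item In (H3), a nonzero element is free over $\Bbbk[a,X,Y,Z]$, so it contributes its monomial.
\item In (H5), the image of $S$ is $\Bbbk[a,h_3,h_4,Y,Z]/(h_3h_4-a^2Y)$. Its ideals $(a,h_3)$ and $(a,h_3,h_4)$ have series $I_1=x+qx^3$ and $I_2=x+2qx^3-qx^4$.
\item In (H4), the elements $1$ and $s$ generate the $S$-module
\[ \tilde S=\Bbbk[a,a',s,X,Z]/\big(X(a+a')-saa'\big), \]
whose series is $I_3=\rho+qx^2(1+x)$.
\end{itemize}
Write $n_\sigma=a_\sigma+a_{\bar\sigma}$ and $d_\sigma=a_\sigma-a_{\bar\sigma}$, where $\bar\sigma$ is the transposition disjoint from $\sigma$. Put $f_i=d_{1j}+d_{1k}$ for $\{i,j,k\}=\{2,3,4\}$. Finally, put $r_\sigma=a_\sigma d_\sigma-T_i-T_j$, where $\bar\sigma=(ij)$. Outside type (H4), the only nonzero components of $r_\sigma$ are $-2a^2$ at $\Gamma$ and $a^2$ at $\langle\sigma\rangle$.

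\smallskip\noindent\emph{The case $g=e$.} We take the subgroups in the following order.
\begin{enumerate}
\item[(a)] At $\Gamma$ take $1,h_1,W$. They contribute $J_1=1+qx^3+q^2x^5$.
\item[(b)] At the stabilizer of $i$, for $i=4,3,2$, take $f_i$, $h_i-h_1$, $Wf_i$. Each triple contributes $J_2=x+qx^3+q^2x^6$. At the stabilizer of $1$ take $T_1-a_{12}a_{34}$, $(h_1+X)(a_{23}-a_{12})$ and $(h_1+X)(h_1-h_2)$. They contribute $x^2+qx^4+q^2x^6$.
\item[(c)] At the centralizers of $(12)(34)$, $(13)(24)$ and $(14)(23)$ take $n_{12}-n_{14}$, $n_{13}-n_{14}$ and their product, respectively. They contribute $2x+x^2$.
\item[(d)] Order the groups $\langle\sigma\rangle$ lexicographically. For $\sigma\neq(34)$ take $r_\sigma-r_{34}$. For each $i$ fixed by $\sigma$, take also $(h_i+X)(a_\sigma-a_{\sigma'})-X(n_\sigma-n_{\sigma'})$, where $\sigma'$ is the last transposition fixing $i$. Its component at $\langle\sigma\rangle$ is $ah_i$ if $\sigma\neq\sigma'$. For $\sigma=(34)$ take the products of $r_{34}$ with $a_{34}-a_{13}$, $h_1-h_3$ and $h_2-h_3$. The total contribution is $3xI_2+2xI_1+x^2I_2$.
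\item[(e)] At $\langle(12),(34)\rangle$ take $a_{12}a_{34}d_{12}$ and $(h_3+X)a_{34}d_{12}$. They vanish at all other subgroups and generate $aa'(a-a')\tilde S$. With their conjugates they contribute $3x^3I_3$. At $\langle\sigma,\bar\sigma\rangle$, for $\sigma=(12),(13)$, take also the products of $d_\sigma^2-d_{14}^2$ with $X$ and $W$. They are independent over $\Bbbk[X,Y,Z]$ modulo $aa'(a-a')\tilde S$, because $X(a-a')\Bbbk[s,X,Z]$ embeds in $\tilde S/(aa')$. This adds $2(1-x)(qx^5+q^2x^7)$.
\end{enumerate}
These contributions add up to $P_e/D$.

\smallskip\noindent\emph{The case $g=(12)$.} Multiply by $y_{12}$ the elements chosen above at $\Gamma$, at the stabilizers of $4$ and $3$, at the centralizer of $(12)(34)$, and at $\langle(12)\rangle$. At $\langle(12),(34)\rangle$ take $y_{12}a_{34}d_{12}$ and $y_{12}(h_1+X)d_{12}$. The total is
\[ t(J_1+2J_2+x+xI_2+x^2I_3)=P_{(12)}/D. \]

\smallskip\noindent\emph{The case $g=v=(12)(34)$.} At $\Gamma$ take $y_{12}y_{34}$, $k_v$ and $Wy_{12}y_{34}$. At the centralizers of $(13)(24)$, $(14)(23)$ and $v$ take $k_v(a_{13}-a_{12})$, $k_v(a_{14}-a_{12})$ and $y_{12}y_{34}(a_{12}-a_{13})$, respectively. At $\langle(12),(34)\rangle$ take $y_{12}y_{34}d_{12}$ and $k_vd_{12}$. The total is
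\[ (x+qx^3+q^2x^6)+2qx^4+x^2+x^2I_3=P_v/D. \]

\smallskip\noindent\emph{The case $g=(12)(13)$.} Multiply by $y_{12}y_{13}$ the elements chosen for $g=e$ at $\Gamma$ and at the stabilizer of $4$. The total is $x(J_1+J_2)=P_g/D$.

\smallskip\noindent\emph{The case $g=(13)(24)(12)$.} At $\Gamma$ take $y_{13}y_{24}y_{12}$, $k_{(13)(24)}y_{12}$ and $Wy_{13}y_{24}y_{12}$. At the centralizer of $(12)(34)$ take $k_{(13)(24)}y_{12}(a_{12}-a_{13})$. The total is $t^3(1+qx^2+q^2x^5)+qt^9=P_g/D$.

\smallskip
Hence $R=R'\cong E$, and \eqref{eq:twist} gives the Yoneda algebra. The generators other than $W$ are independent modulo decomposable elements for degree reasons. The only decomposable elements in the degree of $W$ are multiples of $Y$, and $\epsilon(W)$ is not a multiple of $\epsilon(Y)$. So the set of generators is minimal. \qed

\makeatletter\def\@currentlabel{3.2}\label{e:=comm}\makeatother
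\end{document}
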